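\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nn}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\lterm}{lt}
\DeclareMathOperator{\ec}{ec}

\numberwithin{equation}{section}

\title{Mora's Algorithm Is Not Primitive Recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the worst case of Mora's normal form algorithm, the division
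algorithm used to compute standard bases in local rings. In $n$ variables,
its number of steps lies exactly at level $n$ of the Ackermann hierarchy for
vectors of polynomials, and between levels $n-1$ and $n$ for polynomials. The
tangent cone algorithm has no primitive recursive running time either,
whatever the local ordering and the order in which critical pairs are treated.
We also show that deciding whether Mora's algorithm returns zero is
Ackermann-complete, and that for degree orderings a cutoff brings the number
of steps down to a double exponential.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Many algorithms of commutative algebra terminate because of Dickson's Lemma:
they produce a sequence of monomials none of which divides a later one, and
such a sequence must be finite. This argument gives enormous bounds. Moreno
Soc\'{\i}as \cite{MorenoSocias} showed that even when the degrees grow only
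linearly, the length of the sequence can grow like the Ackermann function of
the number of variables; see also \cite{FFSS}, \cite{McAloon}. Aschenbrenner
and Pong \cite{AP} computed the ordinal invariants behind these finiteness
statements, and related them to Hilbert polynomials and to complexity
estimates for algorithms.

The objects one wants to compute are far smaller. Reduced Gr\"obner bases have
at most doubly exponential degree \cite{Dube}, a growth rate that is attained
by the examples of Mayr and Meyer \cite{MM82}. One may therefore suspect that
the Ackermannian bounds only reflect a crude termination proof. We show that
for one of the basic algorithms of the subject they describe what really
happens.

The algorithm is due to Mora \cite{Mora}. Let $K$ be a field and
$X=(X_1,\dots,X_n)$. To compute in the local ring $\cO=K[X]_{(X)}$ one uses
monomial orderings in which every variable is smaller than $1$. For these,
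ordinary division need not terminate. Mora's remedy is to divide by a
polynomial of least \emph{\'ecart} (the degree minus the degree of the leading
monomial), and to admit certain earlier remainders as divisors. Putting this
division into Buchberger's algorithm gives the \emph{tangent cone algorithm}.
It is the textbook method for computing standard bases, and through them
tangent cones, Hilbert--Samuel functions, intersection multiplicities and
Milnor numbers; see \cite{CLO}, Chapter~4, \cite{GP}, and \cite{MPT}. To our
knowledge, its worst-case complexity has not been determined before.

Define the levels of the Ackermann hierarchy by
$$A_1(x)=2x,\qquad A_{k+1}(x)=A_k^{(x)}(1),$$
where $F^{(x)}$ is the $x$-fold iterate of $F$. Thus $A_2(x)=2^x$, and
$A_3(x)$ is a tower of $x$ twos. Let $M_n(d)$ be the largest number of steps
that Mora's algorithm can take, for a local ordering, on elements of degree at
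most $d$ in a free $K[X]$-module of rank at most $d$.

\begin{theoremA}
For $n\geq 2$ and $d\geq 2n$,
$$A_n\bigl(\lfloor d/2n\rfloor\bigr)\ \leq\ M_n(d)\ \leq\ A_n(d^{11}).$$
For $n\geq 3$ and $d\geq 4n$ there are a monomial and a set of binomials in
$K[X]$, all of degree at most $d$, on which Mora's algorithm takes at least
$A_{n-1}\bigl(\lfloor d/4n\rfloor\bigr)$ steps and returns a monomial of at
least that degree. This holds for every local degree ordering.
\end{theoremA}

\noindent
For instance, in four variables, dividing a suitable monomial by $40$
binomials of degree at most $41$ takes at least $2^{65536}$ steps. The
algorithm has no choices to make on these inputs, so no rule for breaking ties
can help. Nor does it help if the divisors form a minimal standard basis.

\begin{theoremB}
Let $n\geq 5$ and $b\geq 1$, and fix any local ordering on $K[X]$. There is a
set $G$ of $O(nb)$ monomials and binomials of degree $O(nb)$ which is a
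minimal standard basis of a monomial ideal of $\cO$, and on which the tangent
cone algorithm performs at least $A_{n-3}(b)$ division steps. This is so for
every order of treating the critical pairs, with or without the product and
chain criteria, and whether or not intermediate remainders are kept from one
division to the next.
\end{theoremB}

\noindent
The other classical route to standard bases is Lazard's homogenization
\cite{Lazard}, which needs only a homogeneous Gr\"obner basis of doubly
exponential degree. Mora's algorithm is often explained as an implicit form of
homogenization (see \cite{CLO}, \cite{Graebe}). In the worst case the two
methods are nevertheless separated by more than any primitive recursive
function.

The upper bound is proved in Section~\ref{UpperSection}. The remainders kept
by the algorithm give an antichain in $\Nn^n\times S$ for a finite set $S$.
The relevant invariant is therefore the width of this ordered set, shown in
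\cite{AP} to be $\omega^{n-1}|S|$, and our estimate is a numerical version of
that computation, in the manner of \cite{FFSS}, \cite{McAloon}. The lower
bounds rest on two observations. First, the preference for small \'ecart lets
us assign priorities to the divisors, and priorities allow one to test whether
an exponent is zero. Second, the kept remainders cannot interfere as long as
no leading monomial divides a later one. In Section~\ref{MachineSection} we
construct counter machines whose runs have this property and are very long.
In Section~\ref{LowerSection} we turn them into inputs for Mora's algorithm.
There we also prove that predicting its answer is Ackermann-complete, and that
Buchberger's algorithm has Ackermannian runs if its critical pairs are badly
chosen. Section~\ref{CutoffSection} shows that for degree orderings a cutoff
removes the problem.

Several ingredients come from elsewhere. Computing by multiplying with the
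first applicable fraction from a list is Conway's FRACTRAN \cite{Conway}. The
encoding of counter machines by binomials goes back to \cite{MM82}. Nested
transfer loops were used to obtain Ackermannian lower bounds for Petri nets in
\cite{MM81}, and related constructions for lossy counter machines are in
\cite{Schnoebelen}. An Ackermannian lower bound for a different problem that
is solved by ascending chains of ideals, zeroness of polynomial automata, is
in \cite{BDSW}.

Two limitations should be noted. For polynomials, as opposed to vectors, our
bounds differ by one level of the hierarchy. Also, Theorem~B concerns the
algorithm in which each division is carried to its end. It makes no claim
about ``lazy'' variants, which may suspend a division and turn to another
pair.

\subsection*{Notations and conventions.}
We put $\Nn=\{0,1,2,\dots\}$ and $|\nu|=\nu_1+\dots+\nu_n$ for $\nu\in\Nn^n$.
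A sequence $s_0,s_1,\dots$ in an ordered set is \emph{bad} if
$s_i\not\leq s_j$ whenever $i<j$. A \emph{binomial} is a difference of two
distinct monomials. The field $K$ is arbitrary.

Each $A_k$ is strictly increasing, and $2x\leq A_k(x)\leq A_{k+1}(x)$. From
$A_{k+1}(3)=A_k(4)$ we get $A_k(3)\geq k$. The function $A(x)=A_x(x)$
eventually exceeds every primitive recursive function.

\section{Mora's Algorithm and Antichains}\label{UpperSection}

\noindent
We first recall the algorithm, following \cite{GP}, Sections~1.7 and~2.3. We
then prove the upper bound in Theorem~A.

\subsection*{Local orderings.}
Let $F$ be a free $K[X]$-module with a finite basis $(e_i)$. Its
\emph{monomials} are the elements $X^\nu e_i$, of degree $|\nu|$, and
$X^\nu e_i$ \emph{divides} $X^\mu e_j$ if $i=j$ and $\nu\leq\mu$
componentwise. In rank one we omit the basis vector. A \emph{monomial
ordering} is a total ordering of the monomials which is preserved under
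multiplication by each variable. It is \emph{global} if always $X_jm>m$, and
\emph{local} if always $X_jm<m$. It is a \emph{local degree ordering} if
$\deg m<\deg m'$ implies $m>m'$.

For $0\neq f\in F$ we write $\lm(f)$ for the largest monomial of $f$,
$\lterm(f)$ for the corresponding term, and $\deg f$ for the largest degree of
a monomial of $f$. The \emph{\'ecart} of $f$ is
$$\ec(f)=\deg f-\deg\lm(f).$$

\subsection*{The algorithm.}
Fix a local ordering. The input of \emph{Mora's algorithm} consists of
$f\in F$ and a finite set $G\subseteq F\setminus\{0\}$. Initially $h=f$ and
$T=G$. As long as $h\neq 0$ and some $\lm(g)$ with $g\in T$ divides $\lm(h)$,
the algorithm performs the following \emph{step}:
\begin{enumerate}
\item among the $g\in T$ with $\lm(g)\mid\lm(h)$, choose one of least \'ecart;
\item if $\ec(g)>\ec(h)$, add $h$ to $T$ (we say that $h$ is \emph{stored});
\item replace $h$ by $h-\bigl(\lterm(h)/\lterm(g)\bigr)g$.
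\end{enumerate}
The output is the final value of $h$. Each step makes $h$ zero or strictly
lowers $\lm(h)$.

\begin{lemma}\label{Stored}
Suppose that $f$ and the elements of $G$ have degree at most $d$. Let
$h_0,h_1,\dots$ be the stored elements, in order.
\begin{enumerate}
\item $\ec(h_i)<d$ for all $i$.
\item As long as at most $i$ elements have been stored, $\deg h\leq(i+1)d$.
In particular, $\deg h_i\leq(i+1)d$.
\item If $i<j$ and $\ec(h_i)=\ec(h_j)$, then neither of $\lm(h_i)$, $\lm(h_j)$
divides the other.
\end{enumerate}
\end{lemma}
\begin{proof}
An element is stored only if its \'ecart is smaller than that of a member of
$T$. This gives (1) by induction. After a step, the degree of the new $h$ is
at most $\deg\lm(h)+\max\{\ec(h),\ec(g)\}$. So the degree does not grow unless
$h$ is stored, and then it grows by at most $d$. This gives (2).

For (3), if $\lm(h_i)\mid\lm(h_j)$, then $h_i$ is a candidate divisor for
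$h_j$. The chosen divisor then has \'ecart at most $\ec(h_j)$, and $h_j$ is
not stored, a contradiction. If $\lm(h_j)\mid\lm(h_i)$, then
$\lm(h_i)\leq\lm(h_j)$ because the ordering is local. This is impossible,
since leading monomials decrease.
\end{proof}

\subsection*{Antichains of linear growth.}
For a finite set $S$ we order $\Nn^n\times S$ by declaring
$(\nu,\sigma)\leq(\mu,\tau)$ if $\sigma=\tau$ and $\nu\leq\mu$ componentwise.

\begin{lemma}\label{Antichain}
Let $n,d\geq 2$, $|S|\leq d^2$, and $s=d+d^3$. Suppose that
$(\nu_i,\sigma_i)$, $0\leq i<\ell$, are pairwise incomparable elements of
$\Nn^n\times S$ with $|\nu_i|\leq(i+1)d$. Then
$$\bigl((\ell+1)d\bigr)^3\leq A_n(s^3).$$
\end{lemma}
\begin{proof}
A \emph{flat} of dimension $k\geq 1$ is a subset of some
$\Nn^n\times\{\sigma\}$ obtained by prescribing $n-k$ coordinates. We
construct lists $\cF_0,\dots,\cF_\ell$ of flats such that $\cF_i$ covers all
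terms of index $\geq i$. The list $\cF_0$ consists of the $|S|$ flats of
dimension $n$.

Given $\cF_i$, choose a member $P$ containing the $i$-th term, and let $k$ be
its dimension. If $k=1$, then $P$ is a chain and contains no later term, and
we delete it. If $k\geq 2$, then every later term in $P$ is smaller than
$\nu_i$ in one of the free coordinates of $P$. These terms are thus covered by
at most $|\nu_i|$ flats of dimension $k-1$, which we put in place of $P$. In
either case we call the passage from $\cF_i$ to $\cF_{i+1}$ a \emph{move of
dimension $k$}.

Put $s_i=d\,(i+1+|\cF_i|)$, so $s_0\leq s$. A move of dimension $1$ leaves
$s_i$ unchanged. For any other move,
$s_{i+1}\leq s_i+d|\nu_i|\leq(d+1)s_i$. We claim, for all $k\geq 2$ and all
integers $a\geq s^3$:
\begin{quote}
\emph{If $s_i^3\leq a$, and all moves leading from $\cF_i$ to $\cF_j$ have
dimension at most $k$, then $s_j^3\leq A_k(a)$.}
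\end{quote}
Let $t=\lfloor a^{1/3}\rfloor$, so that $t\geq s\geq 10$ and $s_i\leq t$.
None of the moves in question creates a flat of dimension $k$. Hence at most
$|\cF_i|\leq t$ of them have dimension $k$. For $k=2$ this gives
$s_j\leq(d+1)^tt\leq t^{t+1}$, and so $s_j^3\leq 2^{t^3}\leq A_2(a)$.

Now let $k>2$. The moves split into at most $t$ single moves of dimension $k$
and at most $t+1$ stretches of moves of smaller dimension. Each of these
pieces turns a bound $a'\geq s^3$ for the cube of the current $s$-value into
the bound $A_{k-1}(a')$. For the stretches this is the inductive hypothesis.
For the single moves it follows from
$(d+1)^3a'\leq(a')^2\leq 2^{a'}\leq A_{k-1}(a')$. Since
$a\leq(t+1)^3\leq A_3(t)\leq A_{k-1}^{(t)}(1)$, we obtain
$$s_j^3\leq A_{k-1}^{(2t+1)}(a)\leq A_{k-1}^{(3t+1)}(1)=A_k(3t+1)\leq A_k(a).$$
This proves the claim. Apply it with $k=n$, $i=0$, $j=\ell$, $a=s^3$, and note
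that $(\ell+1)d\leq s_\ell$.
\end{proof}

\begin{prop}\label{Upper}
$M_n(d)\leq A_n(d^{11})$ for all $n,d\geq 2$.
\end{prop}
\begin{proof}
To a stored element $h_i$ with leading monomial $X^{\nu}e_j$ assign the point
$\bigl(\nu,(j,\ec(h_i))\bigr)$. By Lemma~\ref{Stored}, any finite initial
segment of these points satisfies the hypotheses of Lemma~\ref{Antichain}. So
the number $\ell$ of stored elements is finite, and $B=(\ell+1)d$ satisfies
$B^3\leq a:=A_n(s^3)$, where $s=d+d^3$.

Every value of $h$ has degree at most $B$, and no leading monomial occurs
twice. Hence there are at most $d(B+1)^n\leq B^{2n+1}\leq a^n$ steps. If
$n=2$, then $a^n=A_2(2s^3)$. If $n\geq 3$, then $n\leq a$, and therefore
$$a^n\leq 2^{2^a}\leq A_{n-1}\bigl(A_{n-1}(a)\bigr)=A_n(s^3+2).$$
Finally, $s\leq\frac54d^3$ gives $s^3+2\leq 2s^3\leq 4d^9\leq d^{11}$.
\end{proof}

\section{Counter Machines with Long Bad Runs}\label{MachineSection}

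\noindent
In this section we construct small deterministic machines whose runs are bad
sequences of Ackermannian length.

\subsection*{Counter machines.}
A \emph{counter machine} has finitely many variables, called \emph{counters},
and finitely many \emph{states}, some of which are \emph{halting}. To each
non-halting state $q$ are attached a counter $t_q$, two states $q^+,q^-$, and
two monomials $a_q^+,a_q^-$ in the counters. A \emph{configuration} is a pair
$(q,m)$ of a state and a monomial in the counters. If $q$ is not halting, the
successor of $(q,m)$ is
$$(q^+,\ a_q^+\,m/t_q)\quad\text{if $t_q\mid m$,}\qquad\qquad
(q^-,\ a_q^-\,m)\quad\text{otherwise.}$$
The \emph{run} from a configuration is obtained by taking successors for as
long as possible. Minsky's machines \cite{Minsky} can be written in this form,
with $\deg a_q^\pm\leq 2$. When the states are integers, we order
configurations by
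$$(q,m)\leq(q',m')\quad:\Longleftrightarrow\quad q\leq q'\text{ and }m\mid m'.$$

\subsection*{Clocks.}
Let $r,b\geq 1$ and $Q=2rb$. For $0\leq j<b$ and $-r\leq p\leq r$ we write
$$[j,p]=(2j+1)r+p.$$
The integers $[j,p]$ with $-r<p\leq r$ form the \emph{$j$-th block}. The
blocks partition $\{1,\dots,Q\}$. We have $[0,-r]=0$, and $[j,-r]=[j-1,r]$ for
$j>0$.

\begin{definition}
A \emph{clock of type $(r,b)$} is a counter machine with counters
$y,x_1,\dots,x_r$ and states $0,\dots,Q$, of which only $0$ is halting, given
by the following table for $0\leq j<b$ and $1\leq k\leq r$:
$$\begin{array}{c|cccc}
q & t_q & w_q & q^+ & q^-\\ \hline
{[j,k]} & y & x_k & [j,k] & [j,1-k]\\
{[j,1-k]} & x_k & y & [j,k-1] & [j,-k]
\end{array}$$
Each of $a_q^+$, $a_q^-$ is a power of $w_q$ with an arbitrary exponent
$\geq 2$. The clock is \emph{standard} if all these exponents equal $2$.
\end{definition}

\noindent
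Thus the state $[j,k]$ transfers the contents of $y$ to $x_k$, and the state
$[j,1-k]$ uses $x_k$ as the counter of a loop. The freedom in the exponents
will let us adjust \'ecarts without an additional variable.

\begin{lemma}\label{Phase}
Fix a clock of type $(r,b)$ and an index $j<b$, and abbreviate the state
$[j,p]$ by $p$. Let $0\leq k\leq r$. Every run which starts in a state $p$
with $-k\leq p\leq k$ reaches the state $-k$. Call its part up to and
including the first such configuration a \emph{$k$-phase}.
\begin{enumerate}
\item A $k$-phase is a bad sequence. Its states lie between $-k$ and $k$, and
the exponents of $x_{k+1},\dots,x_r$ are constant along it.
\item Suppose that $k\geq 1$, and that a $k$-phase starts in state $k$ with
$\deg_y\geq N\geq 1$. Then it has at least $A_k(N)$ steps and ends with
$\deg_y\geq A_k(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$. A $k$-phase starting in state $-k$ is a single
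configuration, and this covers the case $k=0$. Let $k\geq 1$ and $p>-k$. By
the table and the inductive hypothesis, the run begins with three parts.
\begin{enumerate}
\item[(i)] A stretch of configurations in state $k$, along which $\deg_y$
strictly decreases. It is empty unless $p=k$.
\item[(ii)] A succession of $(k-1)$-phases, each ending in state $1-k$.
Consecutive ones are joined by a step which lowers $\deg_{x_k}$ by one, raises
$\deg_y$, and leads to state $k-1$.
\item[(iii)] Once one of these phases ends with $\deg_{x_k}=0$, a last step,
which raises $\deg_y$ and leads to state $-k$.
\end{enumerate}
Since $(k-1)$-phases do not change $\deg_{x_k}$, part (iii) is reached. This
proves all of (1) except badness.

Take two configurations of the $k$-phase. If both lie in (i), the later one
has smaller $\deg_y$. If only the earlier lies in (i), or if the later is the
final configuration, the later one has a smaller state. Otherwise both lie in
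(ii). Then either they belong to the same $(k-1)$-phase and the inductive
hypothesis applies, or the later one has smaller $\deg_{x_k}$. So the
$k$-phase is bad.

In the situation of (2), part (ii) begins in state $1-k$ with
$\deg_{x_k}\geq 2N$. It therefore contains at least $2N$ joining steps, each
of which raises $\deg_y$. For $k=1$ this is the assertion. For $k>1$, consider
the $(k-1)$-phases that follow the joining steps. They start in state $k-1$,
the first of them with $\deg_y\geq 1$. By induction, the $i$-th of them has at
least $A_{k-1}^{(i)}(1)=A_k(i)$ steps and ends with $\deg_y\geq A_k(i)$. For
the last of them we have $i\geq N$.
\end{proof}

\begin{prop}\label{Clock}
Every run of a clock of type $(r,b)$ is a bad sequence which ends in state
$0$. If $1\leq c\leq b$ and $y\mid m$, then the run from $(2rc,m)$ has at
least $A_{r+1}(c)$ steps and ends with $\deg_y\geq A_{r+1}(c)$.
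\end{prop}
\begin{proof}
A run is a concatenation of $r$-phases for decreasing values of $j$, each
beginning with the final configuration of the preceding one. If two
configurations do not lie in a common one of these phases, the later has the
smaller state. So the run is bad by Lemma~\ref{Phase}\,(1). The run from
$(2rc,m)$ consists of $c$ phases, starting in the states
$[c-1,r],\dots,[0,r]$. By Lemma~\ref{Phase}\,(2), the $i$-th of them has at
least $A_r^{(i)}(1)=A_{r+1}(i)$ steps and ends with $\deg_y\geq A_{r+1}(i)$.
\end{proof}

\subsection*{Cyclic clocks.}
For Theorem~B we need a machine which behaves in this way from \emph{every}
initial configuration. Take the standard clock of type $(r,b+1)$, with largest
state $Q=2r(b+1)$. The only instruction leading to state $0$ is $1^-=0$.
Replace it by $1^-=Q$ and discard the state $0$. We call the result the
\emph{cyclic clock of type $(r,b)$}.

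\begin{cor}\label{Cyclic}
Let $(q_0,m_0),(q_1,m_1),\dots$ be any run of the cyclic clock of type
$(r,b)$. If $i<j\leq A_{r+1}(b)$ and $q_i=q_j$, then $m_i\nmid m_j$.
\end{cor}
\begin{proof}
The machine is invariant under cyclic permutations of its $b+1$ blocks, so we
may assume that $q_0$ lies in the highest block. Consider the run of the
standard clock of type $(r,b+1)$ from $(q_0,m_0)$. It leaves that block after
at least one step, in a configuration $(2rb,m)$ with $y\mid m$. By
Proposition~\ref{Clock} it needs at least $A_{r+1}(b)$ further steps to reach
state $0$. So it agrees with the given run up to index $A_{r+1}(b)$, and it is
bad.
\end{proof}

\section{Lower Bounds}\label{LowerSection}

\noindent
We now make Mora's algorithm execute the machines of the previous section.

\subsection*{Division by binomials.}
Fix a local ordering. Let $G$ be a finite set consisting of monomials and of
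binomials $\alpha-\beta$ with $\alpha>\beta$ and $\deg\alpha<\deg\beta$. The
elements of $G$ of \'ecart $0$ are then exactly its monomials. For monomials
$m,m'$ we write $m\to m'$ if the following holds: among the elements of $G$
whose leading monomial divides $m$ there is exactly one of least \'ecart, this
element is a binomial $\alpha-\beta$, and $m'=(m/\alpha)\beta$.

\begin{lemma}\label{Simulation}
Let $m_0\to m_1\to\dots\to m_\ell$, where $m_i\nmid m_j$ for all $i<j$.
\begin{enumerate}
\item On input $(m_0,G)$, the first $\ell+1$ values of $h$ in Mora's algorithm
are $m_0,\dots,m_\ell$. If no leading monomial of an element of $G$ divides
$m_\ell$, the output is $m_\ell$. If a monomial belonging to $G$ divides
$m_\ell$, the output is $0$.
\item Let $p$ be a monomial which is divisible by a monomial belonging to $G$,
but by none of the $m_i$. On input $(m_0-p,G)$, the algorithm takes at least
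$\ell$ steps.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose that $h$ has taken the values $m_0,\dots,m_j$. The stored
elements are among $m_0,\dots,m_{j-1}$, and none of them divides $m_j$. So the
next divisor, if any, is chosen from $G$. All assertions follow.

For (2), we show that until $j=\ell$ is reached, $h$ has the form $m_j-p$ or
$m_j$, and the leading monomials of the stored elements are among
$m_0,\dots,m_{j-1}$. If $\lm(h)=m_j$, then as before the step replaces $m_j$
by $m_{j+1}$. If $\lm(h)=p$, then no stored element is a candidate divisor, so
a monomial of $G$ is chosen. This step deletes $p$ and stores nothing.
\end{proof}

\subsection*{Vectors and polynomials.}
In a free module the states can be recorded by basis vectors.

\begin{theorem}\label{Modules}
Let $n\geq 2$ and $b\geq 1$. In the free $K[X]$-module of rank $2(n-1)b+1$
there is an input of degree at most $2$ on which Mora's algorithm takes at
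least $A_n(b)$ steps, for every local degree ordering.
\end{theorem}
\begin{proof}
Take the standard clock of type $(n-1,b)$, and identify its counters with the
$n$ variables. Let $e_0,\dots,e_Q$ be the basis, and let $G$ consist of
$$t_qe_q-w_q^2e_{q^+},\qquad e_q-w_q^2e_{q^-}\qquad(1\leq q\leq Q).$$
These have \'ecart $1$ and $2$, respectively. Hence $me_q\to m'e_{q'}$
whenever $(q',m')$ is the successor of $(q,m)$. Now apply
Proposition~\ref{Clock} and Lemma~\ref{Simulation}\,(1), with $m_0=ye_Q$.
\end{proof}

\noindent
For polynomials we record the state in the exponent of one more variable. The
instructions for all lower states then become applicable too, and the \'ecart
has to rule them out.

\begin{theorem}\label{Polynomials}
Let $n\geq 3$, $b\geq 1$ and $Q=2(n-2)b$. There are a monomial $f$ and a set
$G$ of $2Q$ binomials in $n$ variables, all of degree at most $2Q+1$, with the
following property. For every local degree ordering, Mora's algorithm on input
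$(f,G)$ takes at least $A_{n-1}(b)$ steps and returns a monomial of degree at
least $A_{n-1}(b)$.
\end{theorem}
\begin{proof}
Let $r=n-2$, and call the variables $u,y,x_1,\dots,x_r$. Take the clock of
type $(r,b)$ with
$$a_q^{\pm}=w_q^{\,2Q+2-q-q^{\pm}}.$$
These exponents are at least $2$, since $q,q^\pm\leq Q$. Let $f=u^Qy$, and let
$G$ consist of
\begin{equation}\label{Binomials}
g_q^+=u^qt_q-u^{q^+}a_q^+,\qquad g_q^-=u^q-u^{q^-}a_q^-\qquad(1\leq q\leq Q).
\end{equation}
In both binomials the second monomial has degree $2Q+2-q$. So the first
monomial is the leading one, and
$$\ec(g_q^+)=2(Q-q)+1,\qquad \ec(g_q^-)=2(Q-q)+2.$$
Represent the configuration $(q,m)$ by $u^qm$. The ordering of configurations
then becomes divisibility. Let $q\geq 1$. If $\lm(g_i^\pm)$ divides $u^qm$,
then $i\leq q$. So the candidate of least \'ecart is $g_q^+$ if $t_q\mid m$,
and $g_q^-$ otherwise. Thus $u^qm\to u^{q'}m'$, where $(q',m')$ is the
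successor of $(q,m)$. For $q=0$ there is no candidate. The theorem follows
from Proposition~\ref{Clock} and Lemma~\ref{Simulation}\,(1).
\end{proof}

\noindent
Theorem~A follows from Proposition~\ref{Upper}, Theorem~\ref{Modules} with
$b=\lfloor d/2n\rfloor$, and Theorem~\ref{Polynomials} with
$b=\lfloor d/4n\rfloor$.

\begin{example}
For $r=b=1$, writing $x=x_1$, the binomials \eqref{Binomials} are
$$u^2y-u^2x^2,\qquad u^2-ux^3,\qquad ux-uy^4,\qquad u-y^5,$$
with \'ecarts $1,2,3,4$. The successive values of $h$ are
$$u^2y,\quad u^2x^2,\quad ux^5,\quad ux^4y^4,\quad\dots,\quad uy^{20},\quad
y^{25}.$$
\end{example}

\subsection*{The tangent cone algorithm.}
A finite set $G$ of non-zero polynomials in an ideal $I$ of $\cO$ is a
\emph{standard basis} of $I$ if the leading monomial of every non-zero
polynomial in $I$ is divisible by some $\lm(g)$ with $g\in G$. It is
\emph{minimal} if $\lm(g)\nmid\lm(g')$ for all distinct $g,g'\in G$.

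Given a finite set $G$, the \emph{tangent cone algorithm} repeatedly selects
an untreated pair of elements of $G$, applies Mora's algorithm to its
S-polynomial, and adds the output to $G$ if it is non-zero. The \emph{product
criterion} can discard a pair only if its leading monomials are coprime. The
\emph{chain criterion} can discard a pair only if the leading monomial of a
third element divides their least common multiple.

\begin{proof}[Proof of Theorem B]
Let $r=n-4$. Name the variables $u,v,z,y,x_1,\dots,x_r$ in such a way that $z$
is the smallest. Take the cyclic clock of type $(r,b)$, with states
$1,\dots,Q$, where $Q=2r(b+1)$. Put
$$E=2Q+1,\qquad c_i=u^iv^{2Q-i}\quad(1\leq i\leq 2Q).$$
Let $G$ consist of all monomials of degree $E$ in $u$ and $v$, together with
the following four polynomials for each state $q$:
\begin{align*}
g_{q,1}&=c_qt_q-c_{q^+}w_q^2z^E, &
g_{q,2}&=c_qz-c_{Q+q}z^{E+3},\\
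g_{q,3}&=c_{Q+q}z-c_{q^-}w_q^2z^E, &
g_{q,4}&=c_{Q+q}t_q.
\end{align*}
There are $6Q+2$ of these elements in all, of degree at most $4Q+4$.

By the choice of $z$, every monomial of degree $E$ is $\geq z^E$, and every
proper multiple of $z^E$ is $<z^E$. So in each binomial the first monomial is
the leading one. The \'ecarts of $g_{q,1}$, $g_{q,2}$, $g_{q,3}$ are $E+1$,
$E+2$, $E+1$. The leading monomials of the elements of $G$ are distinct and
all have degree $E$. Let $L$ be the ideal of $\cO$ which they generate. Every
other monomial occurring in $G$ is a multiple of some $c_iz^2$, and so lies in
$zL$. By Nakayama's Lemma, $G$ generates $L$. Hence $G$ is a minimal standard
basis of $L$.

We next follow the division of a monomial $c_qmz^i$, where $(q,m)$ is a
configuration and $i\geq 1$. If $t_q\mid m$, the candidates in $G$ are
$g_{q,1}$ and $g_{q,2}$, and the first has smaller \'ecart. If $t_q\nmid m$,
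the only candidate is $g_{q,2}$. It leads to $c_{Q+q}mz^{i+E+2}$, for which
the only candidate is $g_{q,3}$. In both cases we arrive at a monomial
$c_{q'}m'z^{i'}$, where $(q',m')$ is the successor of $(q,m)$ and $i'\geq 1$.
Following the clock for $A_{r+1}(b)$ steps, we obtain a chain
\begin{equation}\label{Chain}
c_qmz^i=m_0\to m_1\to\dots\to m_\ell,\qquad\ell\geq A_{r+1}(b)=A_{n-3}(b).
\end{equation}
No member of this chain divides a later one. Indeed, distinct $c_j$ do not
divide each other, and two members with the same $c_j$ come from
configurations at different times with the same state, to which
Corollary~\ref{Cyclic} applies.

Now we sort the pairs of elements of $G$ into three kinds.
\begin{enumerate}
\item For the pair $\{g_{q,3},g_{q,4}\}$, the S-polynomial is
$c_{q^-}t_qw_q^2z^E$ up to sign. By \eqref{Chain} and
Lemma~\ref{Simulation}\,(1), its division takes at least $A_{n-3}(b)$ steps.
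\item For the pair $\{g_{q,1},g_{q,2}\}$, the S-polynomial is $m_0-p$ up to
sign, where
$$m_0=c_{q^+}w_q^2z^{E+1},\qquad p=c_{Q+q}t_qz^{E+3}.$$
The monomial $g_{q,4}$ divides $p$. All members of the chain \eqref{Chain}
starting at $m_0$ have degree at least $2$ in the counters, so none of them
divides $p$. By Lemma~\ref{Simulation}\,(2), this division also takes at least
$A_{n-3}(b)$ steps.
\item For any other pair, the least common multiple of the leading monomials
has degree at least $E$ in $u,v$. All elements of $G$ are homogeneous in
$u,v$, so every term of the S-polynomial is divisible by a monomial belonging
to $G$. The division deletes these terms, stores nothing, and returns $0$.
\end{enumerate}
As long as only pairs of the third kind have been treated, $G$ is unchanged
and nothing has been stored. The leading monomials of $g_{q,3}$ and $g_{q,4}$
are not coprime, and no other leading monomial of $G$ divides their least
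common multiple $c_{Q+q}t_qz$. So neither criterion discards this pair. The
algorithm therefore has to treat a pair of the first or second kind, and the
first time it does so it performs at least $A_{n-3}(b)$ steps.
\end{proof}

\begin{remark}
The proof also shows that testing a monomial for membership in $L$, by
dividing it by the minimal standard basis $G$, can take $A_{n-3}(b)$ steps.
The \'ecart enters only through the inequalities
$0<\ec(g_{q,1})<\ec(g_{q,2})$ and $0<\ec(g_{q,3})$. If it is defined by a
weighted degree with given positive weights, these inequalities can be
restored by enlarging the exponents of $z$.
\end{remark}

\subsection*{Predicting the output.}
Following \cite{Schmitz}, let $\mathsf{ACK}$ be the class of problems which
are decidable in time $A(\pi(s))$ on inputs of size $s$, for some primitive
recursive function $\pi$. Completeness refers to primitive recursive many-one
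reductions. For definiteness, use the negative degree lexicographic ordering,
and break ties between divisors in favor of the one listed first.

\begin{theorem}\label{Complete}
The following problem is $\mathsf{ACK}$-complete: given a monomial $f$ and a
finite set $G$ of monomials and binomials, decide whether Mora's algorithm
returns $0$ on input $(f,G)$.
\end{theorem}
\begin{proof}
On such inputs every non-zero value of $h$ is a monomial. So the problem lies
in $\mathsf{ACK}$ by Proposition~\ref{Upper}.

Conversely, take a problem in $\mathsf{ACK}$. Counter machines simulate Turing
machines with elementary overhead \cite{Minsky}. Hence the problem is decided
by a counter machine $C$ with halting states \emph{yes} and \emph{no} and with
$\deg a_q^\pm\leq 2$, in the following sense. From an instance one can
compute, primitive recursively, an initial configuration and a number
$r\geq 1$ such that $C$ halts with the correct answer in fewer than $A_r(r)$
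steps.

We run $C$ in alternation with the standard clock of type $(r,r)$, on disjoint
sets of counters, starting the clock at $(2r^2,y)$. This defines a counter
machine. Each of its states $\sigma$ consists of a state of $C$, a state of
the clock, and a bit recording whose turn it is; it is halting if one of the
first two entries is. By Proposition~\ref{Clock}, $C$ halts before the clock
does. Between two configurations with the same state $\sigma$ the clock has
moved. So, again by Proposition~\ref{Clock}, the monomial of the earlier
configuration does not divide that of the later one.

Introduce a variable $z$ and a variable $Y_\sigma$ for each state. For every
non-halting $\sigma$, put into $G$ the binomials
$$Y_\sigma t_\sigma-Y_{\sigma^+}a_\sigma^+z^{3-\deg a_\sigma^+},\qquad
Y_\sigma-Y_{\sigma^-}a_\sigma^-z^{3-\deg a_\sigma^-},$$
of \'ecart $2$ and $3$. Add the monomials $Y_\sigma$ for which $C$ is in state
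\emph{yes}. Let $f=Y_{\sigma}m$, where $(\sigma,m)$ is the initial
configuration. By Lemma~\ref{Simulation}\,(1), the algorithm follows the run
to its end, and returns $0$ exactly if the answer is \emph{yes}.
\end{proof}

\subsection*{Buchberger's algorithm.}
For global orderings the same machines can be driven by the choice of critical
pairs. In contrast with Theorem~B, the next statement concerns only one
particular choice.

\begin{prop}
Let $n\geq 4$ and $b\geq 1$, and fix any global ordering on $K[X]$. There is a
set of $O(nb)$ monomials and binomials of degree $O(nb)$ on which some run of
Buchberger's algorithm adds at least $A_{n-2}(b)$ fully reduced S-polynomials
to the basis.
\end{prop}
\begin{proof}
Let $z$ be the largest variable. Take $f$, $G$ and $Q$ from
Theorem~\ref{Polynomials} in the remaining $n-1$ variables, and let
$f=m_0\to\dots\to m_\ell$ be the chain constructed there, so
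$\ell\geq A_{n-2}(b)$. The input consists of $f$ and the binomials
$z^{2Q+1}\alpha-\beta$, where $\alpha-\beta$ runs through \eqref{Binomials}.
Since $\deg\beta\leq 2Q+1$, the first monomial of each is its leading
monomial. If $\alpha-\beta$ effects the step $m_j\to m_{j+1}$, then the
S-polynomial of $m_j$ and $z^{2Q+1}\alpha-\beta$ is $m_{j+1}$. This monomial
is divisible neither by $z$ nor by any of $m_0,\dots,m_j$. So it is fully
reduced, and we can add $m_1,\dots,m_\ell$ one after the other.
\end{proof}

\section{A Cutoff for Mora's Algorithm}\label{CutoffSection}

\noindent
Finally we show that the task performed by Mora's algorithm does not require
such long computations. In this section we work in $K[X]$ with a local degree
ordering.

\subsection*{Weak normal forms.}
Let $f\neq 0$. Every value of $h$ in Mora's algorithm satisfies an equation
\begin{equation}\label{Invariant}
Uf=\sum_{g\in G}a_gg+h,\qquad U(0)\neq 0,\qquad
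\lm(a_gg)\leq\lm(f)\text{ whenever }a_g\neq 0,
\end{equation}
with $U,a_g\in K[X]$; see \cite{GP}, Section~1.7. A polynomial $h$ satisfying
such an equation is a \emph{weak normal form} of $f$ if $h=0$ or no $\lm(g)$
with $g\in G$ divides $\lm(h)$. Any weak normal form serves the purposes of
the tangent cone algorithm.

We use three known facts. If $G$ is a standard basis of $I$, then $0$ is a
weak normal form of every non-zero polynomial in $I$. If $I\subseteq J$ are
ideals of $\cO$ with the same leading monomials, then $I=J$. (For both see
\cite{GP}, Sections~1.6 and~1.7.) Lastly, put
$$D=\Bigl\lfloor 2\bigl(d^2/2+d\bigr)^{2^n}\Bigr\rfloor.$$
An ideal of $\cO$ generated by polynomials of degree at most $d$ has a
standard basis consisting of $K[X]$-linear combinations of the generators,
each of degree at most $D$. Indeed, by \cite{Lazard} one obtains a standard
basis by dehomogenizing the reduced Gr\"obner basis of the homogenized
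generators for a suitable global ordering in $n+1$ variables, and by
\cite{Dube} that Gr\"obner basis has degree at most $D$.

\begin{prop}\label{Cutoff}
Let $f$ and the elements of $G$ have degree at most $d$. Modify Mora's
algorithm so that it stops and returns $0$ as soon as $\deg\lm(h)>d+D$. The
modified algorithm returns a weak normal form of $f$ after at most $(d+D+1)^n$
steps.
\end{prop}
\begin{proof}
No leading monomial occurs twice, which gives the bound on the number of
steps. Suppose that the cutoff is reached, so that \eqref{Invariant} holds
with $h\in(X)^{d+D+1}$. We have to show that $0$ is a weak normal form of $f$.

Let $I=G\cO$ and $J=I+f\cO$. Take a standard basis of $J$ as above, and write
one of its members as $s=s_0+cf$, with $s_0\in GK[X]$ and $c\in K[X]$. By
\eqref{Invariant} we have $Us-ch\in I$. Since $\deg\lm(s)\leq D$, this
polynomial has leading monomial $\lm(s)$. Hence $I$ and $J$ have the same
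leading monomials, so $I=J$ and $h\in I$.

Now take a standard basis $s_1,\dots,s_k$ of $I$ as above. Then
$Vh=\sum_jb_js_j$ for polynomials $V,b_j$ with $V(0)\neq 0$ and
$\lm(b_js_j)\leq\lm(h)$ whenever $b_j\neq 0$. As $\deg\lm(s_j)\leq D$, all
$b_j$ lie in $(X)^{d+1}$. Expressing the $s_j$ in terms of $G$, we get
$Vh=\sum_gc_gg$ with all $c_g\in(X)^{d+1}$. Thus $\lm(c_gg)<\lm(f)$ whenever
$c_g\neq 0$, and
$$VUf=\sum_{g\in G}(Va_g+c_g)\,g$$
is the required equation.
\end{proof}

\noindent
On the inputs of Theorem~\ref{Polynomials} with $n\geq 4$ and $b$ large, the
original algorithm returns a monomial of enormous degree and the modified one
returns $0$. Both answers are correct: these sets $G$ are not standard bases,
and a polynomial can then have both zero and non-zero weak normal forms. For
the same reason, Proposition~\ref{Cutoff} does not conflict with
Theorem~\ref{Complete}.

\end{document}
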